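\documentclass[10pt,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\ve{\varepsilon}
\newcommand\EE{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand{\mc}[1]{{\mathcal #1}}

\begin{document}

\title[A short proof for exclusion with long jumps]{A short proof of the hydrodynamic limit for symmetric exclusion with long jumps and slow or fast reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the symmetric exclusion process on $\{1,\dots,N-1\}$ with jump law proportional to $|z|^{-1-\gamma}$, $\gamma>2$, coupled with strength $\kappa N^{-\theta}$ to two infinitely extended reservoirs. Bernardin, Gon\c calves and Jim\'enez-Oviedo showed by the entropy method that its density follows one of five equations, depending on $\theta\in\RR$. We give a short, self-contained proof of their theorem. The empirical density is close to its mean, and the mean is the gradient flow of a quadratic energy. A single bound on this energy provides compactness, regularity and the boundary conditions in all the regimes.
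\end{abstract}

\keywords{Hydrodynamic limit, Exclusion with long jumps, Reservoirs, Energy estimate.}

\maketitle

\section{Introduction}

Since the work of Spitzer \cite{Sp}, the exclusion process has been a basic model for the passage from random particle dynamics to partial differential equations. Particles jump on a lattice according to a law $p(\cdot)$, and no site may hold more than one of them. Reservoirs with different densities drive the system out of equilibrium, and their strength decides which boundary conditions are seen at large scales.

For nearest-neighbor jumps and reservoirs of strength $N^{-\theta}$, $\theta\ge0$, Baldasso, Menezes, Neumann and Souza \cite{BMNS} obtained the heat equation with Dirichlet, Robin or Neumann conditions. Bernardin, Gon\c calves and Jim\'enez-Oviedo \cite{BGJ} treated jumps with $p(z)\sim|z|^{-1-\gamma}$, $\gamma>2$, reservoirs acting on every site, and all real $\theta$. They found two more regimes: a reaction-diffusion equation with a singular potential for $\theta=2-\gamma$, and a pure reaction equation for $\theta<2-\gamma$. An exposition is given in \cite{G}, and heavier tails are studied in \cite{GS,BCGS}.

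The proof in \cite{BGJ} follows the entropy method \cite{GPV,KL}. It needs tightness in the Skorohod space, bounds on Dirichlet forms relative to product measures that are not invariant, several replacement lemmas at the boundary, and two energy estimates based on the Feynman--Kac formula. Our purpose is to prove the same theorem without any of these steps.

The argument has three ingredients. First, for a deterministic initial configuration, the empirical density has variance of order at most $1/N$, whatever the rates. Second, the mean density is the gradient flow of a quadratic energy $\mc F_N$, so that its energy at time $t$ is at most $C/t$. Third, along any weakly convergent sequence of profiles with bounded energy, the discrete equation converges to the continuous one. In this last step we never sum by parts, so the boundary terms that make the Robin and Neumann cases delicate in \cite{BGJ} do not appear. Apart from the time scale, the five regimes differ only in the behavior of two explicit measures on $[0,1]$.

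The first ingredient is known. Reducing the hydrodynamics of symmetric exclusion to a linear problem is an old idea (see \cite{DMP}), and the martingale argument of Section \ref{sec:var} is that of Nagy \cite{Na} and Faggionato \cite{F1,F2}, with the reservoirs included. The closest work with reservoirs that we know is by Dello Schiavo, Portinale and Sau \cite{DPS}. They treat nearest-neighbor systems in Lipschitz domains by duality, and they too avoid tightness and replacement lemmas. Their main steps are the convergence of the dual semigroups and of the harmonic profiles, and we need neither. The two inequalities of Section \ref{sec:energy} are standard for convex gradient flows \cite{Br}, and Lemma \ref{lem:static} is in the spirit of Mosco's convergence of forms \cite{Mo}. As in \cite{BGJ}, we compare with a profile that matches the reservoirs, and we prove uniqueness by testing against a time primitive. What we add is the observation that one deterministic energy bound is enough for the long jumps, the singular reaction and all the boundary conditions. Unlike the entropy method, our argument relies on the mean solving a closed equation.

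Section \ref{sec:results} contains the model, the equations and the theorem. In Section \ref{sec:gen} we compute the action of the generator. Sections \ref{sec:var}, \ref{sec:energy} and \ref{sec:limit} supply the three ingredients in turn, and the theorem is proved in Section \ref{sec:proof}. Uniqueness of weak solutions is proved in Appendix \ref{sec:unique}. No result of \cite{BGJ} is used.

\section{Statement of results}\label{sec:results}

\subsection{The model}

Fix $\gamma>2$, $\kappa>0$, $\theta\in\RR$ and $\alpha,\beta\in(0,1)$. Let $p$ be the probability on $\ZZ$ with $p(0)=0$ and $p(z)=c_\gamma|z|^{-1-\gamma}$ for $z\ne0$. Set $\sigma^2=\sum_{z\in\ZZ}z^2p(z)$, $m=\sum_{z\ge1}zp(z)$ and $r(x)=\sum_{z\ge x}p(z)$. Then
\begin{equation}\label{eq:p}
p(1)>0,\qquad \sum_{z\ge1}z^2p(z)=\frac{\sigma^2}{2},\qquad \sum_{x\ge1}r(x)=m,\qquad \lim_{x\to\infty}x^\gamma r(x)=\frac{c_\gamma}{\gamma}.
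\end{equation}

Let $\Lambda_N=\{1,\dots,N-1\}$ and $\Omega_N=\{0,1\}^{\Lambda_N}$. Sums over $x$ and $y$ run over $\Lambda_N$ unless we say otherwise. For $\eta\in\Omega_N$, we obtain $\eta^{x,y}$ by exchanging $\eta_x$ and $\eta_y$, and $\eta^x$ by changing $\eta_x$ into $1-\eta_x$. With $c_x(\eta;a)=\eta_x(1-a)+(1-\eta_x)a$, the generator is
\begin{equation*}
\begin{split}
(L_NF)(\eta)={}&\sum_{x<y}p(y-x)\,[F(\eta^{x,y})-F(\eta)]\\
&+\frac{\kappa}{N^\theta}\sum_x\big\{r(x)c_x(\eta;\alpha)+r(N-x)c_x(\eta;\beta)\big\}[F(\eta^x)-F(\eta)].
\end{split}
\end{equation*}
This is the generator of \cite{BGJ}, once the sums over the reservoir sites $y\le0$ and $y\ge N$ are carried out. The time scale is
\begin{equation*}
\Theta(N)=\begin{cases}N^2,&\theta\ge2-\gamma,\\ N^{\gamma+\theta},&\theta<2-\gamma.\end{cases}
\end{equation*}
We write $\eta^N(t)$ for the process generated by $\Theta(N)L_N$. Its law is $\PP_{\mu}$ when it starts from a measure $\mu$, and $\PP_\xi$ when it starts from a configuration $\xi$.

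\subsection{Hydrodynamic equations}

Fix $T>0$ and a measurable $g:[0,1]\to[0,1]$. Three coefficients are attached to $\theta$:
\begin{equation*}
\begin{array}{c|ccccc}
&\theta<2-\gamma&\theta=2-\gamma&2-\gamma<\theta<1&\theta=1&\theta>1\\ \hline
\hat\sigma&0&\sigma&\sigma&\sigma&\sigma\\
\hat\kappa&\kappa c_\gamma/\gamma&\kappa c_\gamma/\gamma&0&0&0\\
\hat m&0&0&0&m\kappa&0
\end{array}
\end{equation*}
For $\theta<1$ the hydrodynamic equation is
\begin{equation}\label{eq:dir}
\begin{cases}
\partial_t\rho_t=\frac{\hat\sigma^2}{2}\Delta\rho_t+\hat\kappa\Big\{\frac{\alpha-\rho_t}{q^\gamma}+\frac{\beta-\rho_t}{(1-q)^\gamma}\Big\},\qquad \rho_0=g,\\
\rho_t(0)=\alpha,\qquad\rho_t(1)=\beta,
\end{cases}
\end{equation}
and for $\theta\ge1$ it is
\begin{equation}\label{eq:rob}
\begin{cases}
\partial_t\rho_t=\frac{\hat\sigma^2}{2}\Delta\rho_t,\qquad\rho_0=g,\\
\frac{\hat\sigma^2}{2}\partial_q\rho_t(0)=\hat m(\rho_t(0)-\alpha),\qquad\frac{\hat\sigma^2}{2}\partial_q\rho_t(1)=\hat m(\beta-\rho_t(1)).
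\end{cases}
\end{equation}

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and the norm of $L^2(0,1)$. Let $\mc H^1$ be the Sobolev space on $(0,1)$, whose elements we take continuous on $[0,1]$. A \emph{test function} is a function $G\in C^{1,2}([0,T]\times[0,1])$ which, if $\theta<1$, is also supported in $[0,T]\times[a,1-a]$ for some $a>0$. Omitting any term whose coefficient is zero, we put
\begin{equation*}
\begin{split}
\mc B(f,G)={}&\frac{\hat\sigma^2}{2}\langle f',G'\rangle+\hat\kappa\int_0^1\Big\{\frac{f-\alpha}{q^\gamma}+\frac{f-\beta}{(1-q)^\gamma}\Big\}G\,dq\\
&+\hat m\big\{(f(0)-\alpha)G(0)+(f(1)-\beta)G(1)\big\}.
\end{split}
\end{equation*}

\begin{definition}\label{def:weak}
A measurable $\rho:[0,T]\times[0,1]\to[0,1]$ is a weak solution of the hydrodynamic equation when it has the following properties.
\begin{enumerate}[1.]
\item If $\hat\sigma>0$, then $\rho\in L^2(0,T;\mc H^1)$. If $\hat\kappa>0$, then
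$$\int_0^T\!\!\int_0^1\Big\{\frac{(\rho_s-\alpha)^2}{q^\gamma}+\frac{(\rho_s-\beta)^2}{(1-q)^\gamma}\Big\}\,dq\,ds<\infty.$$
\item For every $t\in[0,T]$ and every test function $G$,
\begin{equation}\label{eq:weak}
\langle\rho_t,G_t\rangle-\langle g,G_0\rangle=\int_0^t\big\{\langle\rho_s,\partial_sG_s\rangle-\mc B(\rho_s,G_s)\big\}\,ds.
\end{equation}
\item If $2-\gamma<\theta<1$, then $\rho_s(0)=\alpha$ and $\rho_s(1)=\beta$ for a.e.\ $s$.
\end{enumerate}
\end{definition}

\begin{rem}
This is the notion of solution used in \cite{BGJ}. Indeed, for $f\in\mc H^1$ we have $\langle f',G'\rangle=-\langle f,\Delta G\rangle+f(1)G'(1)-f(0)G'(0)$. This turns \eqref{eq:weak} into the identity written there as $F_{RD}=0$ for $\theta<1$, and as $F_{Rob}=0$ for $\theta\ge1$.
\end{rem}

\subsection{Hydrodynamic Limit}

A vector $f=(f_x)_{x\in\Lambda_N}$, for instance a configuration, is identified with the continuous function on $[0,1]$ that equals $f_x$ at $\frac xN$, is affine between these points, and is constant on $[0,\frac1N]$ and on $[1-\frac1N,1]$. Let
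$$\langle f,G\rangle_N=\frac1N\sum_xf(\tfrac xN)G(\tfrac xN),\qquad\|f\|_N^2=\langle f,f\rangle_N.$$
Probability measures $\mu_N$ on $\Omega_N$ are \emph{associated to $g$} if $\langle\eta,G\rangle_N\to\langle g,G\rangle$ in $\mu_N$-probability for every $G\in C([0,1])$.

\begin{thm}[\cite{BGJ}]\label{thm:main}
Let $\theta\in\RR$ and let $\{\mu_N\}$ be associated to $g$. The hydrodynamic equation, namely \eqref{eq:dir} if $\theta<1$ and \eqref{eq:rob} if $\theta\ge1$, has a unique weak solution $\rho$. For all $t\in[0,T]$, $G\in C([0,1])$ and $\delta>0$,
$$\lim_{N\to\infty}\PP_{\mu_N}\Big(\Big|\frac1N\sum_xG(\tfrac xN)\eta^N_x(t)-\int_0^1G(q)\rho_t(q)\,dq\Big|>\delta\Big)=0.$$
\end{thm}

\subsection{Complementary results}

The proof also allows $\alpha,\beta\in\{0,1\}$, and it applies to any symmetric $p$ that satisfies \eqref{eq:p} with some $\gamma>2$. The approach of \cite{BGJ} gives convergence of whole trajectories as well. We recover this afterwards, in Section \ref{sec:proof}.

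\begin{cor}\label{cor:unif}
In Theorem \ref{thm:main}, $\sup_{t\le T}|\langle\eta^N(t),G\rangle_N-\langle\rho_t,G\rangle|\to0$ in probability.
\end{cor}

\medskip
\noindent{\bf Notations:} The letter $C$ stands for constants that depend neither on $N$ nor on the initial condition. We write $\nu(f)=\int f\,d\nu$. Let $\mc K$ be the set of $[0,1]$-valued elements of $L^2(0,1)$, which is compact for the weak convergence $\rightharpoonup$. We fix a sequence $G^k\in C_c^\infty(0,1)$ that is dense in $L^2(0,1)$, and metrize this convergence by $d(f,\tilde f)=\sum_k2^{-k}\min\{1,|\langle f-\tilde f,G^k\rangle|\}$. If $G$ is continuous, then $\langle f,G\rangle_N-\langle f,G\rangle\to0$ uniformly over $[0,1]$-valued vectors $f$, by the uniform continuity of $G$. Thus either product can be used to test weak convergence.

\section{The action of the generator}\label{sec:gen}

We describe the left reservoir by the measure
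$$\nu_N^-=\frac{\kappa\,\Theta(N)}{N^{1+\theta}}\sum_xr(x)\,\delta_{x/N},$$
and the right one by its image $\nu_N^+$ under $q\mapsto1-q$. Define
\begin{align*}
\mc D_N(f,G)&=\frac{\Theta(N)}{N}\sum_{x<y}p(y-x)\big[f(\tfrac yN)-f(\tfrac xN)\big]\big[G(\tfrac yN)-G(\tfrac xN)\big],\\
\mc B_N(f,G)&=\mc D_N(f,G)+\nu_N^-\big((f-\alpha)G\big)+\nu_N^+\big((f-\beta)G\big),\\
\mc F_N(f)&=\mc D_N(f,f)+\nu_N^-\big((f-\alpha)^2\big)+\nu_N^+\big((f-\beta)^2\big),\\
\mc E_N(G)&=\mc D_N(G,G)+\nu_N^-(G^2)+\nu_N^+(G^2).
\end{align*}
We call $\mc F_N$ the \emph{energy}. Expanding the squares, and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:alg}
\mc F_N(f+G)=\mc F_N(f)+2\mc B_N(f,G)+\mc E_N(G),\qquad\mc B_N(f,G)^2\le\mc F_N(f)\,\mc E_N(G).
\end{equation}

Since $c_x(\eta;a)(1-2\eta_x)=a-\eta_x$, we have
$$L_N\eta_x=\sum_yp(y-x)(\eta_y-\eta_x)+\frac{\kappa}{N^\theta}\big\{r(x)(\alpha-\eta_x)+r(N-x)(\beta-\eta_x)\big\}.$$
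By the symmetry of $p$, it follows that
\begin{equation}\label{eq:gen}
\Theta(N)L_N\langle\eta,G\rangle_N=-\mc B_N(\eta,G).
\end{equation}
The right-hand side is affine in $\eta$. Hence, for an initial configuration $\xi$, the \emph{mean profile} $u_t^N=\EE_\xi[\eta^N(t)]$, which takes values in $[0,1]$, satisfies
\begin{equation}\label{eq:mean}
\langle\partial_tu_t^N,G\rangle_N=-\mc B_N(u_t^N,G)\quad\text{for all }G,\qquad u_0^N=\xi.
\end{equation}

The next lemma accounts for the two critical values of $\theta$. Symmetric statements hold for $\nu_N^+$.

\begin{lem}\label{lem:res}
As $N\to\infty$, the following hold.
\begin{enumerate}[i)]
\item For each $a\in(0,1)$, $N\nu_N^-(\{\frac xN\})-\hat\kappa\,(\frac xN)^{-\gamma}\to0$ uniformly in $aN\le x<N$. In particular $\nu_N^-([a,1])$ is bounded.
\item If $\theta\ge1$, then $\nu_N^-\to\hat m\,\delta_0$ weakly.
\item If $2-\gamma\le\theta<1$, then $\nu_N^-(\{\frac1N\})\to\infty$.
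\end{enumerate}
\end{lem}

\begin{proof}
We have $N\nu_N^-(\{\frac xN\})=\kappa\,\Theta(N)N^{-\gamma-\theta}\,(\frac xN)^{-\gamma}\,x^\gamma r(x)$. The factor $\Theta(N)N^{-\gamma-\theta}$ equals $1$ if $\theta\le2-\gamma$ and tends to $0$ otherwise, so i) follows from \eqref{eq:p}. If $\theta\ge1$, the total mass $\kappa N^{1-\theta}\sum_xr(x)$ tends to $\hat m$, while $\nu_N^-([a,1])\to0$ by i). This gives ii). In iii) the mass is $\kappa r(1)N^{1-\theta}$.
\end{proof}

At most $N$ pairs of sites are at a given distance $z$, so
\begin{equation}\label{eq:lip}
\mc D_N(G,G)\le\frac{\sigma^2}{2}\,\frac{\Theta(N)}{N^2}\,\|G'\|_\infty^2\qquad\text{for }G\in C^1([0,1]).
\end{equation}
Recall that $\Theta(N)\le N^2$. Using item i) if $\theta<1$ and item ii) if $\theta\ge1$, we obtain
\begin{equation}\label{eq:test}
\sup_N\,\sup_{s\le T}\,\mc E_N(G_s)<\infty\qquad\text{for every test function }G.
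\end{equation}

\section{Concentration around the mean}\label{sec:var}

We use Dynkin's formula \cite[Appendix 1, Section 5]{KL}. Let $X$ be a finite Markov chain with rates $c(\cdot,\cdot)$ and generator $L$, and let $F_s(\cdot)$ be smooth in $s$. Then $M_t=F_t(X_t)-F_0(X_0)-\int_0^t(\partial_s+L)F_s(X_s)\,ds$ is a martingale, and
$$\EE[M_t^2]=\EE\int_0^t\sum_\zeta c(X_s,\zeta)\,[F_s(\zeta)-F_s(X_s)]^2\,ds.$$

\begin{lem}\label{lem:var}
For all $\xi\in\Omega_N$, $t\ge0$ and $G$, we have
$$\EE_\xi\big[\langle\eta^N(t)-u_t^N,G\rangle_N^2\big]\le\frac{\|G\|_N^2}{2N}.$$
\end{lem}

\begin{proof}
Let $A_N$ be the symmetric matrix with $\langle H,A_NH\rangle_N=\mc E_N(H)$, so that $\mc B_N(f,H)-\mc B_N(\tilde f,H)=\langle f-\tilde f,A_NH\rangle_N$. For $s\le t$, put $H_s=e^{-(t-s)A_N}G$ and $F_s(\eta)=\langle\eta-u_s^N,H_s\rangle_N$. By \eqref{eq:gen} and \eqref{eq:mean},
$$(\partial_s+\Theta(N)L_N)F_s(\eta)=\langle\eta-u_s^N,A_NH_s\rangle_N+\mc B_N(u_s^N,H_s)-\mc B_N(\eta,H_s)=0.$$
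Also $F_0(\xi)=0$. Hence the Dynkin martingale at time $t$ is $M_t=\langle\eta^N(t)-u_t^N,G\rangle_N$.

An exchange between $x$ and $y$ has rate $\Theta(N)p(y-x)$ and changes $F_s$ by at most $|H_s(\frac yN)-H_s(\frac xN)|/N$. A flip at $x$ has rate at most $N(\nu_N^-+\nu_N^+)(\{\frac xN\})$ and changes $F_s$ by $\pm H_s(\frac xN)/N$. Therefore
\begin{equation}\label{eq:qv}
\EE_\xi[M_t^2]\le\frac1N\int_0^t\mc E_N(H_s)\,ds.
\end{equation}
Since $\frac{d}{ds}\|H_s\|_N^2=2\mc E_N(H_s)$ and $H_t=G$, the integral is at most $\|G\|_N^2/2$.
\end{proof}

\section{Energy Estimates}\label{sec:energy}

From here until the proof of Theorem \ref{thm:main}, the argument is deterministic.

\begin{lem}\label{lem:energy}
For all $N$, all $\xi\in\Omega_N$ and $0<t\le T$,
$$t\,\mc F_N(u_t^N)\le\int_0^T\mc F_N(u_s^N)\,ds\le C.$$
\end{lem}

\begin{proof}
Write $u=u^N$. By \eqref{eq:alg} and \eqref{eq:mean},
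$$\frac{d}{dt}\mc F_N(u_t)=2\mc B_N(u_t,\partial_tu_t)=-2\|\partial_tu_t\|_N^2\le0,$$
which gives the first inequality. Fix a smooth $h:[0,1]\to[0,1]$ equal to $\alpha$ on $[0,\frac13]$ and to $\beta$ on $[\frac23,1]$. By \eqref{eq:lip} and item i) of Lemma \ref{lem:res}, $\mc F_N(h)\le C$. Again by \eqref{eq:mean} and \eqref{eq:alg},
$$\frac{d}{dt}\|u_t-h\|_N^2=2\mc B_N(u_t,h-u_t)\le\mc F_N(h)-\mc F_N(u_t).$$
Integrating, we get $\int_0^T\mc F_N(u_s)\,ds\le1+T\mc F_N(h)$.
\end{proof}

Together with \eqref{eq:alg} and \eqref{eq:test}, the lemma shows that for every test function $G$,
\begin{equation}\label{eq:dom}
|\mc B_N(u_s^N,G_s)|\le\frac{C(G)}{\sqrt s},\qquad0<s\le T.
\end{equation}

\section{Characterization of limit points}\label{sec:limit}

\subsection{Profiles of bounded energy}

In the next lemma, $N$ may run along a subsequence.

\begin{lem}\label{lem:static}
Let $f_N$ be $[0,1]$-valued vectors such that $f_N\rightharpoonup f$ and $\mc F_N(f_N)$ is bounded. Put $K=\liminf_N\mc F_N(f_N)$.
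\begin{enumerate}[i)]
\item If $\hat\sigma>0$, then $f\in\mc H^1$ and $p(1)\|f'\|^2\le K$. If in addition $\theta<1$, then $f(0)=\alpha$ and $f(1)=\beta$.
\item If $\hat\kappa>0$, then $\int_0^1(f-\alpha)^2q^{-\gamma}dq$ and $\int_0^1(f-\beta)^2(1-q)^{-\gamma}dq$ are at most $K/\hat\kappa$.
\item For every time-independent test function $G$, $\mc B_N(f_N,G)\to\mc B(f,G)$.
\end{enumerate}
\end{lem}

\begin{proof}
The two reservoirs are handled in the same way, so we only write the left one.

\smallskip
\noindent\underline{Proof of i):} Here $\Theta(N)=N^2$. Keeping only the pairs $y=x+1$ in $\mc D_N$ gives $p(1)\|f_N'\|^2\le\mc F_N(f_N)$. Thus $f_N$ is bounded in $\mc H^1$, which embeds compactly in $C([0,1])$. It follows that $f\in\mc H^1$ and
\begin{equation}\label{eq:conv}
f_N\to f\ \text{ uniformly},\qquad f_N'\rightharpoonup f'\ \text{ in }L^2(0,1).
\end{equation}
The bound on $\|f'\|$ follows by lower semicontinuity. Moreover $\nu_N^-(\{\frac1N\})(f_N(\frac1N)-\alpha)^2\le\mc F_N(f_N)$. If $\theta<1$, item iii) of Lemma \ref{lem:res} then forces $f(0)=\alpha$.

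\smallskip
\noindent\underline{Proof of ii):} For any $\theta$ and any $H\in C_c(0,1)$, item i) of Lemma \ref{lem:res} gives
\begin{equation}\label{eq:react}
\nu_N^-\big((f_N-\alpha)H\big)\to\hat\kappa\int_0^1\frac{(f-\alpha)H}{q^\gamma}\,dq,\qquad\nu_N^-(H^2)\to\hat\kappa\int_0^1\frac{H^2}{q^\gamma}\,dq.
\end{equation}
Since $(f_N-\alpha)^2\ge2(f_N-\alpha)H-H^2$, we get $K\ge\hat\kappa\int_0^1\{2(f-\alpha)H-H^2\}q^{-\gamma}dq$. Let $H$ tend to $(f-\alpha)\mathbf 1_{[a,1-a]}$ in $L^2$, with support in $[\frac a2,1-\frac a2]$, and then let $a\to0$.

\smallskip
\noindent\underline{Proof of iii):} The reservoir term $\nu_N^-((f_N-\alpha)G)$ has the required limit. For $\theta<1$ this is \eqref{eq:react}, and for $\theta\ge1$ it follows from \eqref{eq:conv} and item ii) of Lemma \ref{lem:res}. It remains to treat $\mc D_N(f_N,G)$.

If $\hat\sigma=0$, then $\Theta(N)/N^2\to0$, and $\mc D_N(f_N,G)^2\le\mc F_N(f_N)\,\mc D_N(G,G)\to0$ by \eqref{eq:lip}.

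If $\hat\sigma>0$, we write $f_N(\frac yN)-f_N(\frac xN)=\int_{x/N}^{y/N}f_N'(q)\,dq$ and obtain
$$\mc D_N(f_N,G)=\langle f_N',J_N\rangle,\qquad J_N(q)=\sum_{x,y\,:\,x<Nq<y}p(y-x)\,N\big[G(\tfrac yN)-G(\tfrac xN)\big].$$
Fix an irrational $q\in(0,1)$ and $z\ge1$. The sum contains at most $z$ pairs with $y-x=z$, and exactly $z$ once $N$ is large. For these pairs, $N[G(\frac yN)-G(\frac xN)]$ is bounded by $z\|G'\|_\infty$ and tends to $zG'(q)$. Since $\sum_{z\ge1}z^2p(z)=\sigma^2/2$, dominated convergence in $z$ gives
$$|J_N(q)|\le\tfrac{\sigma^2}{2}\|G'\|_\infty,\qquad J_N(q)\to\tfrac{\sigma^2}{2}G'(q).$$
Hence $J_N\to\frac{\sigma^2}{2}G'$ strongly in $L^2(0,1)$. By \eqref{eq:conv}, $\mc D_N(f_N,G)\to\frac{\sigma^2}{2}\langle f',G'\rangle$.
\end{proof}

\subsection{Convergence of the mean profile}

\begin{prop}\label{prop:mean}
Let $u^N$ be the mean profiles started from configurations $\xi^N\rightharpoonup g$. Then the hydrodynamic equation has a unique weak solution $\rho$, and $u_t^N\rightharpoonup\rho_t$ for every $t\in[0,T]$.
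\end{prop}

\begin{proof}
By \eqref{eq:mean}, for every test function $G$,
\begin{equation}\label{eq:discrete}
\langle u_t^N,G_t\rangle_N-\langle\xi^N,G_0\rangle_N=\int_0^t\big\{\langle u_s^N,\partial_sG_s\rangle_N-\mc B_N(u_s^N,G_s)\big\}\,ds.
\end{equation}
By \eqref{eq:dom}, for each $k$ the bounded functions $t\mapsto\langle u_t^N,G^k\rangle_N$ are equicontinuous on $[0,T]$. By the Arzel\`a--Ascoli theorem and a diagonal argument, any subsequence has a further subsequence along which they converge uniformly, for each $k$. Since $\mc K$ is compact, along it $u_t^N\rightharpoonup\rho_t\in\mc K$ for every $t$. The path $t\mapsto\rho_t$ is weakly continuous, so it has a jointly measurable version.

By Lemma \ref{lem:energy}, we can apply Lemma \ref{lem:static} to $f_N=u_s^N$ for every $s\in(0,T]$. Moreover, by Fatou's lemma, $\int_0^T\liminf_N\mc F_N(u_s^N)\,ds\le C$. Thus items i) and ii) of Lemma \ref{lem:static} give properties 1 and 3 of Definition \ref{def:weak}. By item iii), the integrand in \eqref{eq:discrete} converges for each $s>0$ to the integrand in \eqref{eq:weak}. It is dominated thanks to \eqref{eq:dom}, and property 2 follows.

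So $\rho$ is a weak solution. By Proposition \ref{prop:unique} it is the only one, and therefore the whole sequence converges.
\end{proof}

\subsection{Conclusion}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By assumption $d(\eta,g)\to0$ in $\mu_N$-probability. Hence there are $\ve_N\to0$ such that the sets $S_N=\{\eta\in\Omega_N:d(\eta,g)\le\ve_N\}$ satisfy $\mu_N(S_N)\to1$. In particular they are nonempty for large $N$, and Proposition \ref{prop:mean} provides the unique weak solution $\rho$.

Let $E_N$ be the event in the statement, and choose $\xi^N\in S_N$ that maximizes $\PP_\xi(E_N)$ over $\xi\in S_N$. Then
$$\PP_{\mu_N}(E_N)\le\mu_N(S_N^c)+\PP_{\xi^N}(E_N).$$
Since $\xi^N\rightharpoonup g$, the mean profiles started from $\xi^N$ satisfy $\langle u_t^N,G\rangle_N\to\langle\rho_t,G\rangle$, by Proposition \ref{prop:mean}. For large $N$, Chebyshev's inequality and Lemma \ref{lem:var} then give $\PP_{\xi^N}(E_N)\le2\|G\|_\infty^2/(\delta^2N)$, which tends to $0$.
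\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unif}]
All the densities lie in $[0,1]$, so by approximation in $L^1$ we may take $G\in C_c^\infty(0,1)$, extended by zero. By Taylor's formula and the symmetry of $p$,
$$\sum_yp(y-x)\big[G(\tfrac yN)-G(\tfrac xN)\big]=\sum_{z\in\ZZ}p(z)\big[G(\tfrac{x+z}N)-G(\tfrac xN)\big]+\big[r(x)+r(N-x)\big]G(\tfrac xN)$$
is $O(N^{-2})+O(N^{-\gamma})$, uniformly in $x$. With item i) of Lemma \ref{lem:res}, this shows that \eqref{eq:gen} is bounded uniformly in $N$ and $\eta$. So $t\mapsto\langle\eta^N(t),G\rangle_N$ is a uniformly Lipschitz function plus a martingale $M$. As in \eqref{eq:qv}, $\EE_{\mu_N}[M_T^2]\le T\mc E_N(G)/N\to0$, and Doob's inequality gives $\sup_{t\le T}|M_t|\to0$ in probability. Since $t\mapsto\langle\rho_t,G\rangle$ is continuous, it suffices to apply Theorem \ref{thm:main} on a fine finite grid of times.
\end{proof}

\appendix

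\section{Uniqueness of weak solutions}\label{sec:unique}

\begin{prop}\label{prop:unique}
If $\rho^1$ and $\rho^2$ are weak solutions with the same $g$, then $\rho_t^1=\rho_t^2$ a.e.\ for every $t\in[0,T]$.
\end{prop}

\begin{proof}
Let $\bar\rho=\rho^1-\rho^2$, $U_t=\int_0^t\bar\rho_s\,ds$ and $V(q)=q^{-\gamma}+(1-q)^{-\gamma}$. If $\hat\sigma>0$, the integral defining $U_t$ converges in $\mc H^1$, by property 1. For a time-independent test function $G$, \eqref{eq:weak} gives
\begin{equation}\label{eq:U}
\langle\bar\rho_t,G\rangle+\frac{\hat\sigma^2}{2}\langle U_t',G'\rangle+\hat\kappa\int_0^1VU_tG\,dq+\hat m\big\{U_t(0)G(0)+U_t(1)G(1)\big\}=0.
\end{equation}
We claim that $\langle\bar\rho_t,U_t\rangle\le0$ for every $t$.

\smallskip
\noindent$\bullet$ If $\theta<2-\gamma$, then \eqref{eq:U} says that $\bar\rho_t=-\hat\kappa VU_t$ a.e., and the claim follows.

\smallskip
\noindent$\bullet$ If $\theta\ge1$, then \eqref{eq:U} extends by density to all $G\in\mc H^1$, and we take $G=U_t$.

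\smallskip
\noindent$\bullet$ If $2-\gamma\le\theta<1$, both solutions equal $\alpha$ at $0$ and $\beta$ at $1$ for a.e.\ $s$. For $\theta>2-\gamma$ this is property 3. For $\theta=2-\gamma$ it follows from property 1, because $\rho^i_s$ is continuous and $q^{-\gamma}$ is not integrable at $0$. Hence $U_t(0)=U_t(1)=0$, and
$$G=\operatorname{sgn}(U_t)\,(|U_t|-\ve)^+,\qquad\ve>0,$$
is an element of $\mc H^1$ with compact support in $(0,1)$. By mollification, \eqref{eq:U} holds for this $G$. Since $U_t'G'\ge0$ and $U_tG\ge0$, we get $\langle\bar\rho_t,G\rangle\le0$. The claim follows as $\ve\to0$.

\smallskip
Consequently $\|U_t\|^2=2\int_0^t\langle\bar\rho_s,U_s\rangle\,ds\le0$. So $U_t=0$, and \eqref{eq:U} gives $\bar\rho_t=0$ a.e., for every $t$.
\end{proof}

\end{document}
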